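# Linear-Size Pair Decompositions for Unit-Disk and Low-Density Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the shortest-path metric of a weighted unit-disk graph on $n$ points in the plane has a $\frac1\varepsilon$-well-separated pair decomposition with $O(\frac{n}{\varepsilon^2}\log\frac1\varepsilon)$ pairs, and that this bound is tight. For fixed $\varepsilon$, this closes the gap between $\Omega(n)$ and $O(n\log n)$ that Gao and Zhang left open in 2003. For $\lambda$-low-density graphs, a model of road networks, the tight bound is larger by a factor of $\lambda$.

For unit-disk graphs we also give a near-linear time construction, and a $(1+\varepsilon)$-approximate distance oracle with linear space and constant query time.

## 1. Introduction

A *well-separated pair decomposition* (WSPD) of a finite metric space covers all pairs of points by bicliques $\{X,Y\}$, in each of which $X$ and $Y$ are small compared with the distance between them. One number per biclique then describes the metric up to a factor of $1+O(\varepsilon)$. Callahan and Kosaraju [CK95] proved that $O(n/\varepsilon^2)$ bicliques suffice for $n$ points in the Euclidean plane. Linear bounds hold in all doubling metrics [HM06].

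**Unit-disk graphs.** The *unit-disk graph* of a planar point set joins every two points at distance at most one, by an edge of that length. Its shortest-path metric need not be doubling. For example, a comb with $r$ teeth of length $r$ has diameter $O(r)$, and its $r$ tips are pairwise at distance at least $r$.

Gao and Zhang [GZ05] nevertheless found a WSPD with $O(\varepsilon^{-4}n\log n)$ pairs, and asked whether the logarithm is needed. Har-Peled, Raichel and Robson [HRR25] improved the bound to $O(\varepsilon^{-2}n\log n)$.

**Problem 1.1** ([GZ05]). *For fixed $\varepsilon$, does every unit-disk graph metric on $n$ points in the plane have a $\frac1\varepsilon$-WSPD with $O(n)$ pairs?*

The comb shows that a single scale of distances can require $\Omega(n)$ pairs. There can be $\Theta(\log n)$ scales, so bounding each scale separately does not give a positive answer.

**Low-density graphs.** A graph drawn in the plane with straight edges is *$\lambda$-low-density* if each disk of radius $r$ meets at most $\lambda$ edges of length at least $r$. Edges may cross. Gudmundsson and Wong [GW24] studied these graphs as a model of road networks, and built a WSPD with $O(\lambda^2\varepsilon^{-4}n\log n)$ pairs.

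**Peeling and proxies.** Our starting point is the construction of approximate biclique covers by Buchin et al. [BCH+26]. They remove one point of the closest pair, recurse, and put the point back. The returning point gets new pairs only for points that are near it. For all other points it inherits the pairs of its partner, which acts as its *proxy*.

This scheme gives every new pair an owner, and each point is an owner at one scale only. We use the scheme to reduce Problem 1.1 to counting the near neighbors of the peeled points. We then show that the different scales compete for the edges of a single tree.

### 1.1. Our contributions

**(I) Linear size.** Unit-disk graphs have a $\frac1\varepsilon$-WSPD with $O(\frac n{\varepsilon^2}\log\frac1\varepsilon)$ pairs, and $\lambda$-low-density graphs have one with $O(\frac{\lambda n}{\varepsilon^2}\log\frac1\varepsilon)$ pairs (Theorem 4.5). Every pair of points is covered exactly once. The proof applies to any weighted graph of quadratic growth, and needs no planarity.

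**(II) A matching lower bound.** Both bounds are optimal in all their parameters once $n\ge\varepsilon^{-4}$, respectively $n\ge\lambda\varepsilon^{-4}$ (Theorem 5.1 and Remark 5.2). In particular, the factor $\log\frac1\varepsilon$, which is absent in the Euclidean plane, is necessary.

**(III) Fast construction.** For unit-disk graphs, a WSPD of the same size can be computed in $O(n\log^3n+\varepsilon^{-2}n\log n)$ time (Theorem 6.1). This version may cover a pair of points more than once.

**(IV) Distance oracles.** Unit-disk graphs have a $(1+\varepsilon)$-approximate distance oracle with $O(\frac n{\varepsilon^2}\log\frac1\varepsilon)$ space, whose query time is an absolute constant (Theorem 6.2).

**Comparison to previous work.** To our knowledge, the bounds of [HRR25] and [GW24] were the best known for their classes. The constant-time oracles of [GZ05, CS19] use $O(n\log n)$ space for fixed $\varepsilon$. Recent work on approximating the smallest WSPD of a given input [HRR25, BCH+26, Fon26] addresses a different question, since it does not bound the optimum.

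Several ingredients are borrowed. Peeling in rounds yields the usual hierarchy of nets [GGN06, HM06]. Packing disjoint paths into a disk is the method of [GZ05], and [GW24] use a version of it for edges of mixed lengths. Our auxiliary tree is built like the greedy Steiner tree [TM80]. Charging crowded clusters to a tree is familiar from the analysis of light spanners [BLW19]. The new step is the charging argument of Section 4, in which each edge pays at only $O(\log\frac1\varepsilon)$ scales.

**Paper organization.** Section 2 has the definitions. Section 3 builds the decomposition, and Section 4 bounds its size. The lower bound is in Section 5, the algorithms are in Section 6, and open questions are in Section 7.

## 2. Preliminaries

Throughout, $\varepsilon\in(0,1/2]$ and $n\ge2$. Graphs are connected and have positive edge lengths.

### 2.1. Metrics and pair decompositions

Let $(P,d)$ be a metric space with $n$ points. For $X,Y\subseteq P$, let $\nabla(X)$ be the diameter of $X$, and let $d(X,Y)$ be the smallest distance between a point of $X$ and a point of $Y$.

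**Definition 2.1.** A pair $\{X,Y\}$ of disjoint nonempty sets is *$\frac1\varepsilon$-separated* if
$$\max(\nabla(X),\nabla(Y))\le\varepsilon\, d(X,Y).$$
It *covers* $\{x,y\}$ for all $x\in X$ and $y\in Y$. A *$\frac1\varepsilon$-WSPD* is a collection of such pairs that covers every two distinct points of $P$. It is a *partition* WSPD if they are always covered exactly once.

### 2.2. Radii and close pairs

**Definition 2.2.** A *radius assignment* gives each $p\in P$ a value $\ell_p\in(0,\infty]$, such that $d(p,q)>\min(\ell_p,\ell_q)$ for all $p\ne q$. Two distinct points $p,q$ are *$\Lambda$-close* if $d(p,q)\le\Lambda\min(\ell_p,\ell_q)$.

**Observation 2.3.** Let $d\le d'\le2d$ be two metrics on $P$. A radius assignment for $d$ is also one for $d'$. Points that are $\Lambda$-close under $d$ are $2\Lambda$-close under $d'$.

### 2.3. Graphs of quadratic growth

**Definition 2.4.** For $\lambda\ge1$, a graph is *$\lambda$-quadratic* if the following holds for every vertex $z$ and all $0<t\le R$. At most $\lambda(R/t)^2$ edges of length at least $t$ have an endpoint within graph distance $R$ of $z$.

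**Lemma 2.5.** *A $\lambda$-low-density graph is $O(\lambda)$-quadratic.*

*Proof.* The vertices within graph distance $R$ of $z$ lie in a disk of radius $R$. Cover this disk by $O((R/t)^2)$ disks of radius $t$, and apply the low-density condition to each. ∎

The next lemma is a standard property of the greedy spanner; compare [LT22].

**Lemma 2.6.** *A unit-disk graph $G$ has an $O(1)$-quadratic spanning subgraph $H$ with $d_G\le d_H\le2d_G$.*

*Proof.* Scan the edges of $G$ by increasing length. Add $uv$ to $H$ if the current distance between $u$ and $v$ in $H$ exceeds $2\|u-v\|$. Then $d_G\le d_H\le 2d_G$.

A disk of diameter $t/50$ contains endpoints of only $O(1)$ edges of $H$ of length at least $t$, see Tedium A.1. A disk of radius $R\ge t$ can be covered by $O((R/t)^2)$ such disks. ∎

## 3. A WSPD via peeling

This section applies to any finite metric space.

### 3.1. Peeling in rounds

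In [BCH+26], points are removed one at a time, and a proxy is trusted only at distances $n^4$ times larger than the closest-pair distance. We need the threshold to be $O(1/\varepsilon)$ instead. We therefore remove points in rounds, so that the errors along a chain of proxies form a geometric series.

Start with $N_i=P$, for an integer $i$ such that $2^i$ is below the closest-pair distance. Given $N_i$, let $N_{i+1}$ be a maximal subset of $N_i$ with all pairwise distances greater than $2^{i+1}$. Each point $p\in N_i\setminus N_{i+1}$ is *peeled*. It gets the radius $\ell_p=2^i$, and a *proxy* $\bar p\in N_{i+1}$ with $d(p,\bar p)\le2^{i+1}$. Stop when one point remains, and give it radius $\infty$.

This is a radius assignment. Moreover, $d(p,\bar p)\le2\ell_p$ and $\ell_{\bar p}\ge2\ell_p$. Summing along a chain of proxies gives the following.

**Observation 3.1.** Let $p_0,\ldots,p_k$ be points with $p_{j+1}=\bar p_j$ for all $j<k$. If $p_0,\ldots,p_{k-1}$ have radius at most $r$, then $d(p_0,p_k)\le4r$.

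### 3.2. The construction

**Lemma 3.2.** *One can compute, in polynomial time, a partition $\frac1\varepsilon$-WSPD of $P$ whose size is at most the number of $\frac{26}\varepsilon$-close pairs of points under the above radii.*

*Proof.* Insert the points by non-increasing radius, so that each point arrives after its proxy. We maintain a collection of pairs that covers every two inserted points exactly once. Each pair $\{X,Y\}$ begins as two singletons $\{x\}$ and $\{y\}$. We call $x$ and $y$ its *seeds*, and $D=d(x,y)$ its *span*.

A point $p$ is inserted in two steps.

1. For every pair that has $\bar p$ on one side, and whose span satisfies $\ell_p\le\varepsilon D/16$, add $p$ to that side.
2. For every earlier point $f$ such that $\{p,f\}$ is still uncovered, create the pair $\{\{p\},\{f\}\}$.

Step 1 covers $\{p,f\}$ exactly when it extends the unique pair covering $\{\bar p,f\}$. Hence the invariant is maintained.

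Consider a pair $\{X,Y\}$ with span $D$, at any time. Every point of $X$ other than the seed has radius at most $\varepsilon D/16$, and its proxy is in $X$. By Observation 3.1, it is within distance $\varepsilon D/4$ of the seed. The same holds for $Y$. Thus both sides have diameter at most $\varepsilon D/2$, and $d(X,Y)\ge D-\varepsilon D/2\ge D/2$. So the pair is $\frac1\varepsilon$-separated.

Finally, consider a pair $\{\{p\},\{f\}\}$ created in Step 2, and note that $\ell_p\le\ell_f$. If $f=\bar p$, then $d(p,f)\le2\ell_p$. Otherwise, the pair covering $\{\bar p,f\}$ was not extended, so its span satisfies $D<16\ell_p/\varepsilon$. Therefore
$$d(p,f)\le2\ell_p+(1+\varepsilon/2)D\le\frac{26}{\varepsilon}\ell_p .$$
In both cases $p$ and $f$ are $\frac{26}\varepsilon$-close. ∎

**Remark 3.3.** The proxies form a rooted tree. Order the children of each node by insertion time. A side of a pair then consists of its seed and the subtrees of a suffix of the seed's children. So each pair can be stored in $O(1)$ space.

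## 4. Counting close pairs

**Theorem 4.1.** *Let $G$ be a $\lambda$-quadratic graph with $n$ vertices, and let $\Lambda\ge2$. Under any radius assignment for $d_G$, the number of $\Lambda$-close pairs is $O(\lambda n\Lambda^2\log\Lambda)$.*

Write $d=d_G$. Lowering the largest radius to the second largest changes no minimum of two radii. Rounding all radii down to powers of two at most doubles $\Lambda$. So we may assume that the radii are finite powers of two, and that the largest one occurs at least twice.

A *level* is a value $\ell$ that occurs as a radius. At level $\ell$, let
$$P_\ell=\{p:\ell_p\ge\ell\}\qquad\text{and}\qquad R=\Lambda\ell .$$
The set $P_\ell$ has at least two points, and its pairwise distances exceed $\ell$. A close pair *belongs* to the level given by its smaller radius. At that level, its two points are in $P_\ell$ and within distance $R$ of each other.

We view the edges of $G$ as segments, and extend $d$ to their interior points.

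### 4.1. Branches and stubs

We grow a tree $S$ in $G$, which is used only in the analysis. Initially $S$ is an arbitrary vertex. Process the levels in decreasing order. At level $\ell$, go through all points $x\in P_\ell$, and whenever $d(x,S)>\ell/4$, add to $S$ a shortest path from $x$ to $S$.

Each added path is a *branch*, and its endpoint in the old tree is its *base*. The branches are edge-disjoint, and have fewer than $n$ edges in total. The *height* of a point on a branch is its distance from the base along the branch. Since a subpath of a shortest path to $S$ is also a shortest path to $S$, we have:

> $(*)$ The height of a vertex on a branch $\beta$ equals its distance from the tree as it was just before $\beta$ was added.

Consider the moment when level $\ell$ has been processed. Every existing branch is longer than $\ell/4$. Every $x\in P_\ell$ has a vertex $a(x)\in S$ within distance $\ell/4$. Since $P_\ell$ has two points more than $\ell$ apart, at least one branch exists, and so every vertex of $S$ lies on a branch.

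Fix a branch $\beta(x)$ containing $a(x)$. Let $\sigma(x)$ be the larger of $\ell/4$ and the height of $a(x)$ on $\beta(x)$.

The *stub* of $x$ is the part of $\beta(x)$ with heights in $[\sigma(x)-\ell/8,\ \sigma(x)]$. It has length $\ell/8$. All its points are within distance $\ell/4$ of $a(x)$, and thus within distance $\ell/2$ of $x$. Hence *the stubs of one level are pairwise disjoint*.

Let $k(x)$ be the number of edges that lie entirely in the stub of $x$. Call $x$ *low* if $\sigma(x)\le3R$, and *high* otherwise. All these notions depend on the level.

### 4.2. Three bounds

First, high points are never crowded.

**Lemma 4.2.** *At any level, at most $24\Lambda$ high points lie within distance $R$ of any vertex $z$.*

*Proof.* Let $x$ and $x'$ be two such points. Then $d(a(x),a(x'))\le2R+\ell/2\le3R$. If $\beta(x')$ was added after $\beta(x)$, then by $(*)$ the height of $a(x')$ is at most $3R$. This would make $x'$ low.

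So all these points use the same branch. Any two points on their stubs are within distance $2R+\ell\le3R$. As the branch is a shortest path, the stubs lie on a subpath of length at most $3R$. They are disjoint and have length $\ell/8$, so there are at most $24\Lambda$ of them. ∎

Second, low points can use an edge at only a few levels.

**Lemma 4.3.** *The sum of $k(x)$, over all levels and all low points $x$ of each level, is at most $n(1+\log_2(24\Lambda))$.*

*Proof.* Consider an edge of a branch, and let $s$ be the height of its lower endpoint. If the edge lies in the stub of a low point at level $\ell$, then $\ell/8\le s\le3\Lambda\ell$. At most $1+\log_2(24\Lambda)$ powers of two satisfy these inequalities. At each level, the edge lies in at most one stub. ∎

Third, many stubs fit in a ball only if they contain many edges. This is the only use of quadratic growth.

**Lemma 4.4.** *Fix a level $\ell$, a vertex $z$, and an integer $k\ge0$. The number $m$ of points $x\in P_\ell$ with $d(x,z)\le R$ and $k(x)\le k$ is at most $2^{11}\lambda\Lambda^2(k+2)$.*

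*Proof.* Let $t=\ell/(16(k+2))$. Each of the $m$ stubs overlaps at most $k+2$ edges in positive length. Edges shorter than $t$ therefore account for at most $\ell/16$ of it, which is half its length. Let $F$ be the set of edges of length at least $t$ that overlap one of these stubs. The stubs occupy total length at least $m\ell/16$ on $F$.

The stub of $x$ lies within distance $\ell/2$ of the vertex $x$. This has two consequences for an edge $e\in F$. It has an endpoint within distance $R+\ell/2\le2R$ of $z$. Also, every stub point on $e$ is within distance $\ell/2$, along $e$, of an endpoint of $e$. As the stubs are disjoint, they occupy at most $\min(|e|,\ell)$ of $e$.

By Definition 2.4,
$$
\frac{m\ell}{16}\le\sum_{e\in F}\min(|e|,\ell)
=\int_0^\ell\bigl|\{e\in F:|e|\ge u\}\bigr|\,du
\le t\,\lambda\Bigl(\frac{2R}t\Bigr)^2+\int_t^\ell\lambda\Bigl(\frac{2R}u\Bigr)^2du
\le\frac{8\lambda R^2}{t}.
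$$
Substituting the values of $t$ and $R$ gives the claim. ∎

### 4.3. The charging argument

*Proof of Theorem 4.1.* At each level, give a low point $x$ the weight $w(x)=k(x)$, and give a high point the weight zero. By Lemmas 4.2 and 4.4, there is an absolute constant $c$ such that
$$\bigl|\{x\in P_\ell:\ d(x,z)\le R,\ w(x)\le k\}\bigr|\le c\lambda\Lambda^2(k+1)\tag{4.1}$$
for every level $\ell$, vertex $z$, and integer $k\ge0$.

Consider a close pair that belongs to level $\ell$.

- If both its points have weight zero, charge it to one whose radius is exactly $\ell$. A point receives such charges only at the level of its own radius. By (4.1), it receives at most $c\lambda\Lambda^2$ of them.
- Otherwise, charge it to a point $x$ of the larger weight. By (4.1), at this level $x$ receives at most $c\lambda\Lambda^2(w(x)+1)\le2c\lambda\Lambda^2w(x)$ such charges.

By Lemma 4.3, the total number of charges is at most
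$$c\lambda\Lambda^2\bigl(n+2n(1+\log_2(24\Lambda))\bigr)=O(\lambda n\Lambda^2\log\Lambda).\qquad∎$$

### 4.4. The result

By Lemma 2.6 and Observation 2.3, Theorem 4.1 also holds for unit-disk graph metrics, with $\lambda=O(1)$. Combining Theorem 4.1 with Lemmas 2.5 and 3.2 now answers Problem 1.1.

**Theorem 4.5.** *Given a graph $G$ with $n$ vertices, one can compute in polynomial time a partition $\frac1\varepsilon$-WSPD of $d_G$ of size*

1. *$O\bigl(\frac n{\varepsilon^2}\log\frac1\varepsilon\bigr)$, if $G$ is a unit-disk graph in the plane;*
2. *$O\bigl(\frac{\lambda n}{\varepsilon^2}\log\frac1\varepsilon\bigr)$, if $G$ is $\lambda$-low-density, or more generally $\lambda$-quadratic.*

**Remark 4.6.** The second bound covers all subgraphs of the square grid, and all unweighted graphs whose balls of radius $r\ge1$ have $O(r^2)$ vertices. It does not extend to cubic growth, since unit-ball graphs in $\mathbb R^3$ can require $\Omega(n^{4/3})$ pairs [GZ05].

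## 5. A matching lower bound

Lemma 4.3 lets an edge pay at $\Theta(\log\frac1\varepsilon)$ levels. This does happen, in a square grid with a comb in every cell.

**Theorem 5.1.** *Let $\varepsilon\le1/200$ and $n\ge\varepsilon^{-4}$. There is a set of $n$ points in $\mathbb Z^2$ whose unit-disk graph is connected and $O(1)$-low-density, and for which every $\frac1\varepsilon$-WSPD has $\Omega(\frac n{\varepsilon^2}\log\frac1\varepsilon)$ pairs.*

*Proof.* Let $s$ be the even integer in $[\frac1\varepsilon,\frac1\varepsilon+2)$, and let $M$ be the largest multiple of $s$ with $M^2\le n$. Take all points $(x,y)\in\{0,\ldots,M-1\}^2$ for which

- $s$ divides $x$ or $y$, or
- $x$ is even and $(y\bmod s)\le s-2$.

Add points $(-1,0),(-2,0),\ldots$ until there are exactly $n$.

The unit-disk graph is a connected subgraph of the integer grid, so it is $O(1)$-low-density. The points of the first kind form rows and columns, which cut the square into $s\times s$ *cells*. The other points of the square form vertical *teeth*. Each tooth is a path attached to the rest of the graph only at the row below it.

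Every point in the square is within graph distance $2s$ of the lower left corner of its cell. Hence, for $p$ and $q$ in the square,
$$\|p-q\|_1\le d(p,q)\le\|p-q\|_1+8s.\tag{5.1}$$

Call a point of a tooth *marked* if $(y\bmod s)\ge s/2$. Each cell has $(s/2-1)^2$ marked points. A set of diameter $\Delta<s/2$ that contains a marked point lies in a single tooth, so it has at most $\Delta+1$ points.

Let $R=16^js$, where $j\ge1$ and $16^j<\frac1{10\varepsilon}$. There are $\Omega(\log\frac1\varepsilon)$ such values of $R$. For each one, $\Omega(nR^2)$ pairs of marked points have their distance in $[R,5R]$, see Tedium A.2.

Suppose that a $\frac1\varepsilon$-separated pair $\{X,Y\}$ covers one of these pairs. Then $R/2\le d(X,Y)\le5R$, and both sides have diameter at most $5\varepsilon R<s/2$. Since $\varepsilon R\ge1$, each side has at most $6\varepsilon R$ points. So $\{X,Y\}$ covers at most $36\varepsilon^2R^2$ pairs of points.

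It follows that every WSPD has $\Omega(n/\varepsilon^2)$ pairs with $d(X,Y)\in[R/2,5R]$. These intervals are disjoint for different values of $R$, so the counts add up. ∎

**Remark 5.2.** Let $\lambda$ be a positive integer, and let $n\ge\lambda\varepsilon^{-4}$. Take $\lambda$ copies of the graph for $\lfloor n/\lambda\rfloor$ points, and shift the $j$th copy by $(j\tau,j\tau)$, where $\tau=\frac1{10\lambda}$. Join corresponding cell corners of consecutive copies by edges.

The result is $O(\lambda)$-low-density. The teeth are unchanged, and the distance between two points differs by less than one from the distance between their originals. There are now $\Omega(\lambda nR^2)$ marked pairs for each $R$. The same proof gives the lower bound $\Omega(\frac{\lambda n}{\varepsilon^2}\log\frac1\varepsilon)$.

## 6. Algorithms for unit-disk graphs

In this section, $d$ is the metric of a unit-disk graph. We work in the real RAM, with the floor function and the usual word operations.

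### 6.1. Near-linear construction time

We use two known results.

- A Euclidean $\frac1\varepsilon$-WSPD of size $O(n/\varepsilon^2)$ can be computed in $O(n\log n+n/\varepsilon^2)$ time [CK95].
- After $O(n\log^3n)$ preprocessing time, one can compute an estimate $\delta(p,q)\in[d(p,q),2d(p,q)]$ for any $p,q$ in $O(1)$ time [CS19].

**Theorem 6.1.** *A $\frac1\varepsilon$-WSPD of a unit-disk graph metric, with $O(\frac n{\varepsilon^2}\log\frac1\varepsilon)$ implicitly represented pairs, can be computed in $O(n\log^3n+\varepsilon^{-2}n\log n)$ time.*

*Proof.* *Short distances.* Compute a Euclidean $\frac{40}\varepsilon$-WSPD, and pick a representative of each side. Output the pairs whose representatives are within Euclidean distance $40/\varepsilon$. Their sides have Euclidean diameter at most one, so these pairs are $\frac1\varepsilon$-separated under $d$ as well. They cover all $x,y$ with $d(x,y)<20/\varepsilon$.

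*Long distances.* Let $N_0$ be a maximal subset of the points with pairwise Euclidean distances greater than one. Let $N_{i+1}$ be a maximal subset of $N_i$ with pairwise estimates greater than $2^{i+1}$. Each discarded point gets as its proxy a retained point that prevented its selection. One point remains after $O(\log n)$ rounds.

For $p\in N_i$, let $C_i(p)$ be the set of points whose chain of proxies first meets $N_i$ at $p$. All of them are within distance $1+2+\cdots+2^i<2^{i+1}$ of $p$. Output $\{C_i(p),C_i(q)\}$ for all $i$ and all $p,q\in N_i$ with
$$16\cdot2^i/\varepsilon\le\delta(p,q)\le88\cdot2^i/\varepsilon.$$
The sides have diameter less than $2^{i+2}$. Their distance is at least $8\cdot 2^i/\varepsilon-2^{i+2}\ge2^{i+2}/\varepsilon$, so they are $\frac1\varepsilon$-separated.

Suppose $d(x,y)\ge20/\varepsilon$. Choose $i\ge0$ with $20\cdot2^i/\varepsilon\le d(x,y)<40\cdot2^i/\varepsilon$, and let $x\in C_i(p)$ and $y\in C_i(q)$. Then $d(p,q)$ is between $16\cdot2^i/\varepsilon$ and $44\cdot2^i/\varepsilon$. So $\{x,y\}$ is covered.

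*Size.* Give $p\in N_0$ the radius $2^{i-1}$, where $N_i$ is the last set containing it. Give all other points a radius below the closest-pair distance. This is a radius assignment. Every two points $p,q$ that produce an output pair are $\frac{176}\varepsilon$-close, and they do so in at most three rounds. The size bound follows from Theorem 4.1, as in Section 4.4.

*Time.* Round $i$ needs estimates only for the pairs of $N_i$ within Euclidean distance $88\cdot2^i/\varepsilon$. There are $O(n/\varepsilon^2)$ such pairs, see Tedium A.3. A grid lists them in $O(n\log n+n/\varepsilon^2)$ time. ∎

### 6.2. A distance oracle of linear size

We use the following known results.

- The Delaunay edges of length at most one form a planar $2.42$-spanner of the unit-disk graph [LCW02].
- An undirected planar graph has a $2$-approximate distance oracle with $O(n)$ space and $O(1)$ query time [LW21].
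- Static dictionaries [FKS84] and level-ancestor queries in trees [BF04] can be supported with linear space and $O(1)$ query time.

**Theorem 6.2.** *For a unit-disk graph, one can build in polynomial time a $(1+\varepsilon)$-approximate distance oracle with $O(\frac n{\varepsilon^2}\log\frac1\varepsilon)$ space and $O(1)$ query time, independent of $\varepsilon$.*

*Proof.* We may assume $\varepsilon\ge1/n$, since otherwise we can store all distances. Compute the radii and proxies of Section 3.1. Store the distances of all $\frac{800}\varepsilon$-close pairs in a dictionary. By Theorem 4.1, it has the stated size. Also store the planar oracle for the Delaunay spanner.

Given $x$ and $y$, return $\|x-y\|$ if it is at most one. Otherwise, the planar oracle gives a value $D$ with $d(x,y)\le D\le5d(x,y)$. Let $r$ be the largest power of two not exceeding $\varepsilon D/200$.

Let $x'$ be the first point with radius at least $r$ on the chain of proxies starting at $x$, and define $y'$ in the same way. By Observation 3.1, $d(x,x')\le2r$ and $d(y,y')\le2r$. Hence
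$$0<d(x',y')\le2D\le800r/\varepsilon,$$
and $\{x',y'\}$ is in the dictionary. Return $d(x',y')+4r$. This value is at least $d(x,y)$, and at most $d(x,y)+8r\le(1+\varepsilon)d(x,y)$.

It remains to find $x'$ in constant time. The value $r$ lies in $[\varepsilon/400,n]$, a range with $O(\log n)$ powers of two. For each point, store a bit vector that records which of these powers occur as radii on its chain. Radii increase strictly along the chain, and all finite radii are less than $n$. So counting the bits for values at least $r$ gives the depth of $x'$ in the proxy tree. A level-ancestor query then returns $x'$. ∎

## 7. Conclusions

The worst-case size of a $\frac1\varepsilon$-WSPD for a planar unit-disk graph is $\Theta(\frac n{\varepsilon^2}\log\frac1\varepsilon)$, for small $\varepsilon$ and $n\ge\varepsilon^{-4}$. The same argument determines the worst case for low-density graphs.

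Some algorithmic questions remain. Can a partition WSPD of this size be computed in $O(n\log n)$ time for fixed $\varepsilon$? Our fast construction and our oracle both rely on results specific to unit-disk graphs. Do low-density graphs also have an oracle with linear space and constant query time? By the proof of Theorem 6.2, the main missing ingredient is a constant-factor estimate of the distance within these bounds.

## A. Tedious calculations

**Tedium A.1.** Fix a disk of diameter $t/50$. Orient away from it every edge of $H$ that has length at least $t$ and an endpoint in it. Split the directions into $O(1)$ cones of angle $1/50$. We show that each cone contains at most one of these edges.

Suppose that $uv$ and $u'v'$ share a cone, with $u,u'$ in the disk and $uv$ scanned first. Let $a=\|u-v\|$ and $b=\|u'-v'\|$, so that $t\le a\le b\le1$. Then $\|u-u'\|\le a/50$, and
$$\|v-v'\|\le\|u-u'\|+(b-a)+\frac a{50}\le b-\frac{24}{25}a.$$
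Both distances are less than $b$. So when $u'v'$ is scanned, $H$ already connects $u$ to $u'$, and $v$ to $v'$, with stretch at most two. At that moment
$$d_H(u',v')\le\frac a{25}+a+2b-\frac{48}{25}a<2b,$$
and $u'v'$ is not added, a contradiction.

**Tedium A.2.** We have $R<\frac s{10\varepsilon}\le0.101\,\varepsilon^{-2}$ and $M>\sqrt n-s\ge0.99\,\varepsilon^{-2}$. Hence $R\le M/5$ and $M^2=\Omega(n)$.

Let $p$ be a marked point in a cell whose lower left corner is in $[0,M/2)^2$. Let $q$ be a marked point in the cell $a$ steps to the right and $b$ steps up, where $R/s<a\le2R/s$ and $0\le b<R/s$. This cell exists, since $R\le M/5$. There are $\Omega(n)$ choices for $p$, and $\Omega(R^2)$ choices for $q$. We have $R\le\|p-q\|_1\le3R+s$. By (5.1) and $R\ge16s$, it follows that $R\le d(p,q)\le3R+9s\le5R$.

**Tedium A.3.** This is the packing argument of [GZ05]. Assume $|N_i|\ge2$. It suffices to show that $|N_i|=O(n/2^i)$, and that a disk of radius $\rho\ge2^i$ contains $O(\rho^2/2^i)$ points of $N_i$. For $i\le5$, this holds because the points of $N_0$ are more than one apart.

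For $i\ge6$, the points of $N_i$ are more than $2^{i-1}$ apart under $d$. From each $p\in N_i$, follow a shortest path toward another point of $N_i$. For $j=0,\ldots,2^{i-5}-1$, select the first vertex on it at distance at least $3j$ from $p$. That distance is at most $3j+1<2^{i-3}$.

Any two selected vertices, for the same or for different points $p$, are at graph distance greater than one. So they are distinct and nonadjacent, and their Euclidean distance exceeds one. Each point of $N_i$ thus owns $2^{i-5}$ vertices within distance $2^{i-3}$ of it, and a disk of radius $2\rho$ holds $O(\rho^2)$ selected vertices. Both bounds follow.
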